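# The Furthest Ordered Graphs: Exact Models and Optimal Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

Ben-Eliezer, Fischer, Levi and Yoshida developed a limit theory for vertex-ordered graphs and used it to prove an approximate ordered version of the Alon–Stav theorem. For every hereditary property $\mathcal H$ and every $\varepsilon>0$, some stochastic block model with $M_{\mathcal H}(\varepsilon)$ consecutive blocks is within $\varepsilon$ of being the furthest from $\mathcal H$. Their proof gives no bound on $M_{\mathcal H}(\varepsilon)$.

We prove an exact form of this theorem with an optimal rate. For every $\mathcal H$, a single random graph model attains the maximum distance asymptotically, and its average over $M$ equal blocks loses at most $1/M$. Hence $\lfloor 1/\varepsilon\rfloor+1$ blocks suffice for all hereditary properties. We show that $\Omega(1/\varepsilon)$ blocks can be necessary. The upper bound extends to ordered hypergraphs with any number of edge colors, and the method also gives the Alon–Stav theorem for unordered hypergraphs.

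Additionally, we determine the correct rates in the compactness and sampling theorems for ordered graph limits.

## 1 Introduction

The edit distance measures how much a large graph must be changed in order to acquire a given property. It raises natural extremal questions. Which graphs are the hardest to repair? Can they be generated at random? If so, how complicated must the random model be?

An *ordered graph* is a graph on $[n]$ with the usual order, and its induced subgraphs inherit this order. A property $\mathcal H$ is *hereditary* if it passes to induced subgraphs. We always assume that $\mathcal H$ contains arbitrarily large graphs. The distance $d_1(G,\mathcal H)$ is $2/n^2$ times the least number of edge insertions and deletions that bring $G$ into $\mathcal H$. We write
$$\overline{d_{\mathcal H}}=\sup_G d_1(G,\mathcal H),$$
where $G$ ranges over graphs of all sizes.

For properties that ignore the order, Alon and Stav [AS08] proved that $\mathbf G(n,p)$ attains $\overline{d_{\mathcal H}}$ asymptotically for a suitable $p$. Ben-Eliezer, Fischer, Levi and Yoshida [BFLY18] showed that this fails for ordered graphs, and found a substitute. In a *consecutive stochastic block model*, vertices are assigned independently to blocks, and the blocks are placed one after another in the order. Each pair then becomes an edge independently, with a probability depending on its blocks.

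**Theorem 1.1** ([BFLY18, Theorem 1.8]). *For every hereditary property $\mathcal H$ of ordered graphs and every $\varepsilon>0$, some consecutive stochastic block model with $M_{\mathcal H}(\varepsilon)$ equally likely blocks generates, with high probability, a graph $G$ with $d_1(G,\mathcal H)\ge\overline{d_{\mathcal H}}-\varepsilon$.*

The number $M_{\mathcal H}(\varepsilon)$ arises from approximating an unknown measurable function in $L^1$, so the proof does not bound it. The proof also leaves open whether one model can work for all $\varepsilon$. In this work we settle both points.

### 1.1 Main ingredients

We start with the counterexample of [BFLY18]. Let $\mathcal H_0$ consist of the ordered graphs in which some initial interval is a clique and the remaining vertices are independent. The graph joining $u$ to $v$ when $u+v\ge n$ is at distance $1/2-o(1)$ from $\mathcal H_0$, while $\mathbf G(n,p)$ is at distance at most $1/4+o(1)$. This extremal graph is described by the graphon $\mathbf 1_{x+y>1}$, which is easy to approximate by blocks. For a general property, a furthest graphon might oscillate at arbitrarily fine scales. Our proof avoids approximating it, and has three ingredients.

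**Editing rules.** A *type* is a rule that cuts the vertices into finitely many intervals and specifies what is allowed within and between them. We show that types give asymptotically optimal edits for graphs sampled from a graphon. The limiting distance is therefore an infimum of linear functions of the graphon, and it attains its maximum.

**Random representatives.** Given a rule for the $M$-block average of a graphon $W$, choose one random point in each block and treat the whole block as the rule treats that point. The new rule can be applied to $W$. Its expected cost between different blocks is the same as before, and the pairs inside blocks have measure $1/M$.

**Structure below the block scale.** For the lower bounds, we design a local constraint that is more expensive for a narrow band around the diagonal than for any constant density.

### 1.2 Main results

Our results hold in a wider setting. Fix $r\ge2$ and a finite color set $\Sigma$. An *ordered $r$-graph* colors the $r$-subsets of $[n]$ by $\Sigma$, and recoloring one subset costs $r!/n^r$. A *kernel* $W$ measurably assigns a distribution on $\Sigma$ to each tuple $x_1<\dots<x_r$ in $(0,1]$. To generate $\mathbf G(n,W)$, sort $n$ independent uniform points and color their $r$-subsets independently according to $W$.

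Let $W_M$ be the average of $W$ over the grid formed by $M$ equal intervals. Then $\mathbf G(n,W_M)$ is a consecutive stochastic block model with $M$ equally likely blocks. Ordinary graphs and graphons are the case $r=2$, $\Sigma=\{0,1\}$.

**Theorem 1.2.** *For every hereditary property $\mathcal H$ of ordered $r$-graphs there is a kernel $W$ with the following properties, as $n\to\infty$.*

1. *$d_1(\mathbf G(n,W),\mathcal H)\to\overline{d_{\mathcal H}}$ in probability.*
2. *For every fixed $M\ge1$, with high probability,*
$$d_1(\mathbf G(n,W_M),\mathcal H)\ \ge\ \overline{d_{\mathcal H}}-\frac1M\binom r2-o(1).$$

*In particular, Theorem 1.1 holds with $\lfloor1/\varepsilon\rfloor+1$ blocks for every $\mathcal H$.*

The next result shows that the rate is optimal, even if the blocks may have different sizes. Let $\mathrm{gap}_{\mathcal H}(M)$ be $\overline{d_{\mathcal H}}$ minus the supremum of the limiting distances from $\mathcal H$ of all consecutive stochastic block models with at most $M$ blocks. These limits exist by Theorem 1.4 below. For $r=2$, Theorem 1.2 gives $\mathrm{gap}_{\mathcal H}(M)\le 1/M$.

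**Theorem 1.3.** *Let $r=2$.*

1. *For every $M$, some hereditary property of ordinary ordered graphs has $\mathrm{gap}_{\mathcal H}(M)\ge 1/(200M)$.*
2. *For a suitable finite color set, a single hereditary property has $\mathrm{gap}_{\mathcal H}(M)=\Theta(1/M)$ as $M\to\infty$.*
3. *Up to null sets, $\mathbf 1_{x+y>1}$ is the only graphon attaining $\overline{d_{\mathcal H_0}}$. Moreover, $1/(24M^2)\le\mathrm{gap}_{\mathcal H_0}(M)\le1/(4M^2)$.*

By the third item, no finite block model attains the maximum in general. We leave open whether the second item holds with only two colors.

Both theorems rest on a formula for the distance. Let $D_{\mathcal H}(W)$ be the infimum of the costs of editing $W$ by types that guarantee membership in $\mathcal H$ (Definition 2.2).

**Theorem 1.4.** *For every hereditary $\mathcal H$ and every kernel $W$, we have $d_1(\mathbf G(n,W),\mathcal H)\to D_{\mathcal H}(W)$ in probability.*

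The formula also extends the original Alon–Stav theorem to hypergraphs.

**Corollary 1.5.** *If $\mathcal H$ is also closed under relabeling vertices, then the kernel in Theorem 1.2 can be taken constant. In particular, for every hereditary property of $r$-uniform hypergraphs, some binomial random hypergraph is asymptotically the furthest.*

### 1.3 Compactness and sampling

The limit objects of [BFLY18] are called *orderons*, and their metric is the *cut-shift distance* $d_\triangle$. Section 6 recalls the definitions. That paper proves that the space of orderons is compact, and that a $k$-vertex sample is typically within $O((\log\log k/\log k)^{1/3})$ of its orderon. We complement our main results with the sharp rates.

**Theorem 1.6.** *The least number of $d_\triangle$-balls of radius $\varepsilon$ covering the space of orderons is $2^{2^{\Theta(\varepsilon^{-2})}}$ as $\varepsilon\to0$. For every orderon $W$ and $k\ge2$,*
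$$d_\triangle(W,W_{\mathbf G(k,W)})=O(1/\sqrt{\log k})$$
*with probability $1-O(e^{-\sqrt k/10})$. For every $k\geq 2$, some orderon is at distance $\Omega(1/\sqrt{\log k})$ from all $k$-vertex graphs. All implied constants are absolute.*

The upper bounds follow the strategy of [BFLY18], with tighter parameters. The lower bounds use well-separated step functions, following Klopp and Verzelen [KV19], who proved that $1/\sqrt{\log k}$ is the optimal rate for unordered graphs.

### 1.4 Related work

Lovász and Szegedy [LS10] gave an analytic proof of the Alon–Stav theorem, based on concavity, and the proof of Theorem 1.1 builds on theirs. Axenovich and Martin [AM11] treated unordered colored and directed graphs. See [Mar16] for a survey and [KM26] for recent work. Limit theories covering ordered hypergraphs appear in [CR20, Tow21]. We know of no earlier bound on $M_{\mathcal H}(\varepsilon)$ and no earlier proof of Corollary 1.5 for $r\ge3$.

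Several of our tools have precedents. Types are ordered versions of the colored regularity graphs of [BT00, AS08], and Theorem 1.4 generalizes a formula of Balogh and Martin [BM08] for $\mathbf G(n,p)$. Random representatives are used for other purposes in [LS10] and in the pixelization lemma of [BFLY18]. Lemma 4.2 is a weak form of the multicolor container theorems in [FOU19], and we prove it by the method of Frieze and Kannan [FK99]. The sparse graph in Subsection 5.2 is inspired by the non-jump construction of Frankl and Rödl [FR84].

## 2 Preliminaries

In this section we define the editing rules and their costs. Through Section 4, "graph" means ordered $r$-graph and $\mathcal H$ is fixed. Put $q=|\Sigma|$ and $\kappa=\binom r2$. We identify $r$-sets with increasing tuples and apply maps to tuples coordinatewise. For a sequence $z$ and a tuple $e$, we write $z_e=(z_{e_1},\dots,z_{e_r})$.

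### 2.1 Kernels and their averages

Let $\mu$ be the uniform probability measure on $\mathbb S=\{x\in(0,1]^r:x_1<\dots<x_r\}$. We write $W(x;L)$ for the mass that $W(x)$ gives to $L\subseteq\Sigma$, and set $\|W-U\|_1=\int\|W(x)-U(x)\|_1\,d\mu$.

Let $I_i^n=((i-1)/n,i/n]$. A nondecreasing tuple $e\in[n]^r$ defines the *cell* $C_e^n=\mathbb S\cap\prod_jI^n_{e_j}$. The cell is *proper* if $e$ is strictly increasing. A proper cell has measure $r!/n^r$. The other cells have total measure at most $\kappa/n$, since this bounds the probability that two of $r$ uniform points lie in the same interval.

The kernel $W_M$ is obtained by averaging $W$ on each cell $C^M_e$. Averaging is a contraction in $L^1$, and uniformly continuous functions are dense, so $\|W-W_M\|_1\to0$ as $M\to\infty$.

For a graph $G$ on $[n]$, let $W_G$ be the point mass at $G(e)$ on each proper cell $C_e^n$, and any fixed distribution elsewhere.

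### 2.2 Templates and types

**Definition 2.1** (template). A *template* $K$ on a finite ordered set assigns a nonempty list $K(e)\subseteq\Sigma$ to each $r$-subset. A graph $G$ *fits* $K$ if $G(e)\in K(e)$ for all $e$. The template is *safe* if every graph fitting it lies in $\mathcal H$. For a template on $[n]$, put
$$d_1(G,K)=\frac{r!}{n^r}\,|\{e:G(e)\notin K(e)\}|,\qquad \mathrm{cost}(W,K)=\sum_{e\in\binom{[n]}r}\int_{C_e^n}W(x;\Sigma\setminus K(e))\,d\mu .$$

If $K$ is safe, then $d_1(G,\mathcal H)\le d_1(G,K)$. By heredity, restrictions of a safe template are safe.

**Definition 2.2** (type). A *type* $T$ on $[k]$ assigns a nonempty list to every nondecreasing tuple in $[k]^r$. Each nondecreasing map $\psi:[n]\to[k]$ then gives a template $T\circ\psi$ on $[n]$. The type is *admissible* if all these templates, for all $n$, are safe. A *placement* is a nondecreasing map $\phi:(0,1]\to[k]$. We set
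$$\mathrm{cost}(W,T,\phi)=\int_{\mathbb S}W\big(x;\Sigma\setminus T(\phi(x))\big)\,d\mu,\qquad D_{\mathcal H}(W)=\inf_{T,\phi}\mathrm{cost}(W,T,\phi),$$
where the infimum is over all admissible types and their placements.

We usually write $D$ for $D_{\mathcal H}$. By Ramsey's theorem, $\mathcal H$ contains all monochromatic graphs of some color, so admissible types exist. If $\phi$ equals $\psi(i)$ on each $I_i^n$, then the bound on the improper cells gives
$$\mathrm{cost}(W,T,\phi)\le\mathrm{cost}(W,T\circ\psi)+\kappa/n.\tag{1}$$

## 3 Block averages and the furthest kernel

In this section we derive Theorem 1.2 and Corollary 1.5 from Theorem 1.4. The main step is the following.

**Lemma 3.1.** *Let $W$ be a kernel, $T$ a type on $[k]$, and $\phi$ a placement. For every $M$ there is a nondecreasing $\psi:[M]\to[k]$ with $\mathrm{cost}(W,T\circ\psi)\le\mathrm{cost}(W_M,T,\phi)$.*

**Proof:** Choose $z_i\in I_i^M$ independently and uniformly, and let $\psi(i)=\phi(z_i)$. This map is nondecreasing. For a proper cell $C_e^M$, let $p_e$ be the value of $W_M$ on it. The point $z_e$ is uniform in this cell, so
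$$\mathbf E\,\mathrm{cost}(W,T\circ\psi)=\sum_e\mu(C_e^M)\,\mathbf E\,p_e\big(\Sigma\setminus T(\phi(z_e))\big)=\sum_e\int_{C_e^M}W_M\big(x;\Sigma\setminus T(\phi(x))\big)\,d\mu .$$
The sums range over proper cells, so the right side is at most $\mathrm{cost}(W_M,T,\phi)$. ∎

**Lemma 3.2.** *For every kernel $W$, integer $M\geq1$ and graph $G$,*
$$D(W_M)\ge D(W)-\kappa/M\qquad\text{and}\qquad d_1(G,\mathcal H)\le D(W_G).$$

**Proof:** Fix an admissible $T$ and a placement $\phi$. By (1) and Lemma 3.1,
$$D(W)\le\mathrm{cost}(W_M,T,\phi)+\kappa/M.$$
If $G$ has $n$ vertices, then $(W_G)_n=W_G$. Applying Lemma 3.1 to $W_G$ with $M=n$ gives $\psi$ such that
$$d_1(G,\mathcal H)\le d_1(G,T\circ\psi)=\mathrm{cost}(W_G,T\circ\psi)\le\mathrm{cost}(W_G,T,\phi).$$
Take the infimum over $T$ and $\phi$ in both inequalities. ∎

**Lemma 3.3.** *The function $D$ attains its maximum over all kernels, and also over the constant kernels.*

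**Proof:** Both sets are closed, bounded and convex in $L^2(\mu;\mathbb R^\Sigma)$, hence weakly compact. Each $\mathrm{cost}(\cdot,T,\phi)$ is a bounded linear functional. Their infimum $D$ is therefore weakly upper semicontinuous. ∎

**Proof of Theorem 1.2:** Let $W$ maximize $D$. Lemma 3.2 gives $\overline{d_{\mathcal H}}\le D(W)$. By Theorem 1.4, the distance of $\mathbf G(n,W)$ tends to $D(W)$. Hence $\overline{d_{\mathcal H}}=D(W)$, which proves the first item. The distance of $\mathbf G(n,W_M)$ tends to $D(W_M)\ge\overline{d_{\mathcal H}}-\kappa/M$, which proves the second. ∎

**Proof of Corollary 1.5:** Let $G$ have $n\ge r$ vertices. Let $p$ be the distribution of the color of a uniform $r$-set of $G$, viewed as a constant kernel. Fix an admissible $T$ and a placement $\phi$.

Choose independent uniform $z_1,\dots,z_n\in(0,1]$. Give each $r$-set $e$ the list $T(\phi(x))$, where $x$ is the increasing rearrangement of $z_e$. This template is safe once the vertices are sorted by $z$. Since $\mathcal H$ is closed under relabeling, it is also safe in the original order.

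For each $e$, the point $x$ has law $\mu$. The expected distance of $G$ from the template is thus at most $\mathrm{cost}(p,T,\phi)$, and so $d_1(G,\mathcal H)\le D(p)$. Consequently, a maximizer of $D$ among constant kernels has value at least $\overline{d_{\mathcal H}}=\max_W D(W)$, and it can be used in the preceding proof. ∎

## 4 The distance of a $W$-random graph

In this section we prove Theorem 1.4. We first show that a random graph has nearly the expected distance from every template in a small family. We then cover $\mathcal H$ approximately by a small family of almost safe templates, and compare these templates with admissible types.

**Lemma 4.1.** *For each $n$, let $\mathcal K_n$ be a nonempty deterministic family of templates on $[n]$, with $|\mathcal K_n|=2^{o(n^r)}$. For $G\sim\mathbf G(n,W)$,*
$$\max_{K\in\mathcal K_n}|d_1(G,K)-\mathrm{cost}(W,K)|\to0\quad\text{in probability.}$$

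**Proof:** Condition on the sorted sample points $X_1<\dots<X_n$. By Hoeffding's inequality, $d_1(G,K)$ differs from its conditional mean by more than $\eta$ with probability at most $2\exp(-2\eta^2\binom nr)$. This allows a union bound over $\mathcal K_n$.

For every $K$, the conditional mean differs from $\mathrm{cost}(W,K)$ by at most
$$\rho_n(W)=\sum_{e\in\binom{[n]}r}\int_{C^n_e}\|W(X_e)-W(x)\|_1\,d\mu(x).$$
If $U:\mathbb S\to\mathbb R^\Sigma$ is uniformly continuous, then $\mathbf E\rho_n(U)\to0$, because $\max_i|X_i-i/n|\to0$ in probability. For a uniformly random $e$, the point $X_e$ has law $\mu$. Hence
$$\mathbf E\rho_n(W)\le\mathbf E\rho_n(U)+2\|W-U\|_1.$$
Approximating $W$ by such functions $U$ gives $\mathbf E\rho_n(W)\to0$. ∎

A template on $[n]$ is *$(k,\eta)$-safe* if at most $\eta n^k$ of its restrictions to $k$-sets are unsafe.

**Lemma 4.2.** *Fix $k\ge r$ and $\eta>0$. There are families $\mathcal K_n$ of $(k,\eta)$-safe templates on $[n]$, with $|\mathcal K_n|=2^{O(n^{r-1})}$, such that every $H\in\mathcal H$ on $[n]$ has $d_1(H,K)\le\eta$ for some $K\in\mathcal K_n$.*

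**Proof:** Put $b=\binom kr$. Choose $0<\delta\le1/q$ with $r!\,q\delta\le\eta$, and then $\gamma>0$ with $(q/\delta)^b\,b\gamma\le\eta$. A *cylinder intersection* is a set $Z_1\cap\dots\cap Z_r\subseteq[n]^r$ such that membership in $Z_i$ does not depend on coordinate $i$. There are at most $2^{rn^{r-1}}$ of them.

Given $H$, let $f_c:[n]^r\to\{0,1\}$ indicate the increasing tuples of color $c$. For a partition $\mathcal B$ of $[n]^r$, write $\tilde f_c=\mathbf E[f_c\mid\mathcal B]$, using the uniform measure. Start with the partition into increasing tuples and all other tuples. As long as some color $c$ and cylinder intersection $Z$ violate
$$|\mathbf E[(f_c-\tilde f_c)\mathbf 1_Z]|\le\gamma,\tag{2}$$
refine $\mathcal B$ by $Z$. By Cauchy–Schwarz and Pythagoras, each step increases $\sum_c\|\tilde f_c\|_2^2$ by more than $\gamma^2$. This sum is at most $1$, so the process stops within $\gamma^{-2}$ steps.

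Define $K(e)=\{c:\tilde f_c(e)\ge\delta\}$. The lists are nonempty, since $\sum_c\tilde f_c=1$ on increasing tuples. The template is determined by a bounded number of cylinder intersections and one list for each part of $\mathcal B$. Thus only $2^{O(n^{r-1})}$ templates arise. Moreover,
$$d_1(H,K)=r!\sum_c\mathbf E[f_c\mathbf 1_{\tilde f_c<\delta}]=r!\sum_c\mathbf E[\tilde f_c\mathbf 1_{\tilde f_c<\delta}]\le\eta.$$

It remains to count the unsafe sets. Let $F\notin\mathcal H$ be a graph on $[k]$. For every $v\in[n]^k$ we have $\prod_{e\in\binom{[k]}r}f_{F(e)}(v_e)=0$. Otherwise $v$ would be increasing and would induce $F$ in $H$.

Replace the factors by $\tilde f_{F(e)}(v_e)$ one at a time. When replacing the factor of $e$, fix the variables outside $e$. Every other factor omits a variable of $e$. Their product therefore has the form $\prod_{i=1}^r u_i$, where $u_i$ takes values in $[0,1]$ and ignores the $i$-th variable of $e$. Writing $u_i=\int_0^1\mathbf 1_{u_i>t}\,dt$ expresses this product as an average of indicators of cylinder intersections. By (2), each replacement changes the expectation by at most $\gamma$. Hence
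$$\mathbf E_v\prod_e\tilde f_{F(e)}(v_e)\le b\gamma.$$
Each $k$-set on which $F$ fits $K$ contributes at least $\delta^bn^{-k}$ to this expectation. Summing over the at most $q^b$ choices of $F$ shows that $K$ is $(k,\eta)$-safe. ∎

Let $M\geq r$. A template $R$ on $[M]$ is *extendable* if it is the restriction to increasing tuples of an admissible type on $[M]$. By (1), such a template satisfies
$$\mathrm{cost}(W,R)\ge D(W)-\kappa/M.\tag{3}$$
An *$N$-blowup* of $R$ is any template on $[M]\times[N]$, ordered lexicographically, that induces $R$ on every set containing exactly one point from each $\{i\}\times[N]$.

**Lemma 4.3.** *If $R$ has a safe $N$-blowup for every $N$, then $R$ is extendable.*

**Proof:** Let $K$ be a safe $N$-blowup. Color each tuple $j_1<\dots<j_r$ in $[N]$ by the type
$$(i_1,\dots,i_r)\mapsto K\big((i_1,j_1),\dots,(i_r,j_r)\big).$$
Each of these types extends $R$, and there are finitely many types on $[M]$.

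Given $n\geq r$, take $N$ large. Ramsey's theorem gives $j_1<\dots<j_n$ all of whose $r$-subsets have the same color $T_n$. Let $n'\le n$, and let $\psi:[n']\to[M]$ be nondecreasing. Then $T_n\circ\psi$ is the restriction of $K$ to $\{(\psi(t),j_t):t\le n'\}$, so it is safe. Some type equals $T_n$ for infinitely many $n$, and that type is admissible. ∎

**Lemma 4.4.** *For every $M\ge r$ and $\theta>0$ there are $k\geq r$ and $0<\eta\le\theta$ such that the following holds for all large $n$. Every $(k,\eta)$-safe template $K$ on $[n]$ and every kernel $W$ satisfy*
$$\mathrm{cost}(W,K)\ge D(W)-\kappa/M-\|W-W_M\|_1-2\theta.$$

**Proof:** There are finitely many templates on $[M]$. By Lemma 4.3, we can choose $N$ such that no nonextendable one has a safe $N$-blowup. Set $k=MN$ and $V_i=\{j\in[n]:j/n\in I_i^M\}$. Choose one vertex uniformly and independently from each $V_i$, and let $\mathbf R$ be the template on $[M]$ that they induce.

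We first show that $\mathbf R$ is usually extendable, using the box argument of Erdős [Erd64]. Fix a nonextendable $R$ and put $\beta=\Pr[\mathbf R=R]$. Choose $N$ independent uniform vertices from each $V_i$. By Jensen's inequality, applied to one $V_i$ at a time, all $N^M$ transversals induce $R$ with probability at least $\beta^{N^M}$. In that event, either two chosen vertices coincide or they form an unsafe $k$-set. Therefore
$$\beta^{N^M}\le O(1/n)+\eta n^k\cdot k!\,(2M/n)^k.$$
For small $\eta$ and large $n$, summing the resulting bound on $\beta$ over $R$ shows that $\mathbf R$ is nonextendable with probability at most $\theta$. Since $D\le1$, inequality (3) gives
$$\mathbf E\,\mathrm{cost}(W,\mathbf R)\ge D(W)-\kappa/M-\theta.$$

Next we compare this expectation with the cost of $K$. Let $p_f$ be the value of $W_M$ on $C_f^M$. Then
$$\mathbf E\,\mathrm{cost}(W,\mathbf R)=\sum_{f\in\binom{[M]}r}\frac{r!}{M^r\prod_{i\in f}|V_i|}\ \sum_{e\in\prod_{i\in f}V_i}p_f(\Sigma\setminus K(e)).$$
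We have $|V_i|=n/M+O(1)$, and $I_j^n\subseteq I_i^M$ for all but at most one $j\in V_i$. The right side is therefore at most $\mathrm{cost}(W_M,K)+O(1/n)$. Finally, $\mathrm{cost}(W_M,K)\le\mathrm{cost}(W,K)+\|W-W_M\|_1$. ∎

**Proof of Theorem 1.4:** Let $G\sim\mathbf G(n,W)$. For the upper bound, fix an admissible $T$ on $[k]$ and a placement $\phi$, and put $\psi(i)=\phi(i/n)$. The map $\phi$ is constant on all but at most $k$ of the intervals $I_i^n$. Hence
$$\mathrm{cost}(W,T\circ\psi)\le\mathrm{cost}(W,T,\phi)+rk/n.$$
Lemma 4.1, applied to the single safe template $T\circ\psi$, gives $d_1(G,\mathcal H)\le\mathrm{cost}(W,T,\phi)+o(1)$ with high probability. This cost can be chosen arbitrarily close to $D(W)$.

For the lower bound, fix $M\geq r$ and $\theta>0$. Take $k,\eta$ from Lemma 4.4 and $\mathcal K_n$ from Lemma 4.2. Let $H\in\mathcal H$ be closest to $G$, and choose $K\in\mathcal K_n$ with $d_1(H,K)\le\theta$. By Lemmas 4.1 and 4.4, with high probability,
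$$d_1(G,\mathcal H)\ge d_1(G,K)-\theta\ge D(W)-\kappa/M-\|W-W_M\|_1-4\theta.$$
The error is arbitrarily small for large $M$ and small $\theta$. ∎

## 5 Lower bounds on the number of blocks

In this section we prove Theorem 1.3. Now $r=2$, and we extend kernels symmetrically to the unit square. An *$M$-block kernel* is a kernel that is constant on the products of the parts of some partition into at most $M$ intervals. By Theorem 1.4 and the proof of Theorem 1.2,
$$\mathrm{gap}_{\mathcal H}(M)=\max_WD(W)-\sup\{D(U):U\text{ is an $M$-block kernel}\}.$$

A family $\mathcal T$ of types *generates* the hereditary property of all graphs that fit some $T\circ\psi$ with $T\in\mathcal T$. This property may have other admissible types, but the next lemma lets us ignore them.

**Lemma 5.1.** *Suppose that $\mathcal T$ generates $\mathcal H$, and that there are only $2^{o(n^2)}$ distinct templates $T\circ\psi$ on $[n]$ with $T\in\mathcal T$. Then $D(W)=\inf_{T\in\mathcal T,\phi}\mathrm{cost}(W,T,\phi)$. In particular, this holds for finite $\mathcal T$.*

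**Proof:** The members of $\mathcal T$ are admissible, so $D(W)$ is at most the stated infimum. Conversely, $d_1(G,\mathcal H)$ is the least distance from $G$ to one of the templates $T\circ\psi$. For $G\sim\mathbf G(n,W)$, Lemma 4.1 and (1) show that this is at least the infimum minus $o(1)$, with high probability. Now apply Theorem 1.4. ∎

### 5.1 A band around the diagonal

Let $T_m$ be the following type on $[2m]$. It has $T_m(j,j)=\{0\}$ and $T_m(2i-1,2i)=\{1\}$, and all its other lists are $\{0,1\}$.

A placement $\phi$ is a partition into consecutive, possibly empty intervals $A_1,B_1,\dots,A_m,B_m$. It is *uniform* if they have equal lengths. Write $\ell_i=|A_i|+|B_i|$. The cost of $T_m$ for a graphon $V$ is
$$g(V,\phi)=\sum_{i=1}^m\left(\int_{A_i^2\cup B_i^2}V+2\int_{A_i\times B_i}(1-V)\right).$$

**Lemma 5.2.** *Put $w=3/(5m)$.*

1. *If $V$ is an $M$-block graphon and $\phi$ is uniform, then $g(V,\phi)\le\frac1{2m}+\frac M{2m^2}$.*
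2. *If $V=1$ for $|x-y|\le w$ and $V=0$ for $w<|x-y|\le2w$, then $g(V,\phi)\ge\frac3{5m}$ for every $\phi$.*

**Proof:** For the first item, consider an interval $A_i\cup B_i$ that lies within a block. Its summand is $1/(2m^2)$, whatever the value of $V$ there. Fewer than $M$ summands remain, and each is at most $1/m^2$.

For the second item, we claim that a summand with interval lengths $a,b$ and $\ell=a+b$ is at least $2w\ell-\frac53w^2$. If $a>w$, delete the leftmost part of $A_i$ of length $a-w$. Each deleted point $x$ had $(x,x+w)\subseteq A_i$, so the summand decreases by at least $2w(a-w)$. The claimed bound decreases by exactly this amount. Treating $B_i$ symmetrically, we may assume that $a,b\le w$. The summand then equals
$$a^2+b^2+(\ell-w)_+^2\ \ge\ \tfrac12\ell^2+(\ell-w)_+^2 .$$
The right side is convex in $\ell$, and its tangent at $\ell=4w/3$ is $2w\ell-\frac53w^2$. This proves the claim. Summing over $i$ gives $g(V,\phi)\ge2w-\frac53mw^2=\frac3{5m}$. ∎

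**Proof of Theorem 1.3(1):** Let $\mathcal H$ be generated by $T_m$, where $m=10M$. By Lemmas 5.1 and 5.2,
$$\mathrm{gap}_{\mathcal H}(M)\ge\frac3{5m}-\frac1{2m}-\frac M{2m^2}=\frac1{200M}.\qquad∎$$

### 5.2 One property for all scales

To combine different values of $m$ in one property, we add a fixed background cost and waive it along the edges of an expander. The saving will exceed the cost of $T_m$ for block models, but not for a graphon with bands at all the relevant scales.

**Proof of Theorem 1.3(2):** Friedman [Fri08] proved that, for fixed even $d\geq4$, a random $d$-regular graph on $m$ vertices has second eigenvalue at most $2\sqrt{d-1}+o(1)$ with high probability. We can therefore fix $j_0$ such that, for each $m\in\mathcal M=\{100^j:j\ge j_0\}$, there is a $54000$-regular graph $\Gamma_m$ on $[m]$ with second eigenvalue at most $1000$. For a placement of $T_m$, this gives
$$Q(\phi):=\frac{2}{10^5}\sum_{ij\in E(\Gamma_m)}\ell_i\ell_j\ \le\ \frac{0.54}m+\frac1{100}\sum_i\ell_i^2 .\tag{4}$$
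For the uniform placement, $Q(\phi)=0.54/m$.

*The property.* Let $s=10^5+1$ and $\Sigma=[s]\times\{0,1\}$. For $m\in\mathcal M$ and $c\in[s]$, define a type on $[2m]$ by
$$T_{m,c}(j,j')=\begin{cases}\Sigma&\text{if $\lceil j/2\rceil$ and $\lceil j'/2\rceil$ are adjacent in }\Gamma_m,\\ ([s]\setminus\{c\})\times T_m(j,j')&\text{otherwise.}\end{cases}$$
Let $\mathcal H$ be generated by these types. A template $T_{m,c}\circ\psi$ on $[n]$ is determined by $c$, the parities of the values of $\psi$, a partition of $[n]$ into intervals, and a graph of degree at most $54000$ on those intervals. There are $2^{O(n\log n)}$ possibilities, so Lemma 5.1 applies.

For a kernel $W$, let $V(x,y)$ be the probability that the second coordinate of the color is $1$. Averaging over $c$ gives
$$\frac1s\sum_c\mathrm{cost}(W,T_{m,c},\phi)=\frac1s+\frac{s-1}s\big(g(V,\phi)-Q(\phi)\big).\tag{5}$$
Indeed, the pairs lying over edges of $\Gamma_m$ have measure $(s-1)Q(\phi)$ and cost nothing. At any other pair, the first coordinate equals $c$ with probability $1/s$. If it does not, the pair is charged according to $T_m$. When the first coordinate under $W$ is uniform and independent of the second, the right side of (5) is also the cost for each individual $c$.

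*A far kernel.* Put $w_m=3/(5m)$. Let $V(x,y)=0$ if $|x-y|\in(w_m,2w_m]$ for some $m\in\mathcal M$, and let $V(x,y)=1$ otherwise. Fix $m\in\mathcal M$ and a placement $\phi$ of $T_m$. We bound $g(V,\phi)$ in two ways.

First, $V$ satisfies the hypothesis of Lemma 5.2(2) after a change within the region $|x-y|\le2w_m/100$. This region has area at most $0.04w_m$, so
$$g(V,\phi)\ge0.96\,w_m=0.576/m.$$

Second, the intervals $(w_{m'},2w_{m'}]$ with $m'\in\mathcal M$ cover at most $u/2+u/99\le2u/3$ of any interval $(0,u]$. Hence $\int_{A^2}V\ge2\int_0^{|A|}(u/3)\,du=|A|^2/3$ for every interval $A$. It follows that
$$g(V,\phi)\ge\frac16\sum_i\ell_i^2.$$

Combining the two bounds with weights $15/16$ and $1/16$, and using (4), we get
$$g(V,\phi)\ge\frac{0.54}m+\frac1{96}\sum_i\ell_i^2\ge Q(\phi).$$
Let $W$ have second coordinate given by $V$ and an independent uniform first coordinate. By (5) and Lemma 5.1, $D(W)\ge1/s$.

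*Block kernels.* Let $U$ be an $M$-block kernel. Take the least $m\in\mathcal M$ with $m\ge25M$, so that $m=O(M)$. Apply (5) and Lemma 5.2(1) to the uniform placement. This gives
$$D(U)\le\frac1s+\frac{s-1}s\cdot\frac{0.52-0.54}m\le\frac1s-\frac1{100m}.$$
Thus $\mathrm{gap}_{\mathcal H}(M)=\Omega(1/M)$. Theorem 1.2 gives the matching upper bound. ∎

### 5.3 Finitely many blocks do not suffice

**Proof of Theorem 1.3(3):** The property $\mathcal H_0$ is generated by the type with $T(1,1)=\{1\}$, $T(1,2)=\{0,1\}$ and $T(2,2)=\{0\}$. By Lemma 5.1, $D(W)=\min_{t\in[0,1]}F_W(t)$, where
$$F_W(t)=\int_{[0,t]^2}(1-W)+\int_{[t,1]^2}W=t^2-2\int_{[0,t]\times[0,1]}W+\int_{[0,1]^2}W.$$
For $W^*=\mathbf 1_{x+y>1}$ we have $F_{W^*}\equiv1/2$. For every $W$, the integral $\int_0^1F_W(t)\,dt$ equals $1/3+\int(x+y-1)W$. Therefore
$$D(W)\le\int_0^1F_W(t)\,dt=\frac12-\int_{[0,1]^2}|x+y-1|\,|W-W^*|.\tag{6}$$
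This shows that $W^*$ is the unique maximizer.

Suppose that $W$ has at most $M$ blocks. Its breakpoints and their reflections about $1/2$ cut $[0,1]$ into at most $2M$ intervals $J$. On each square $J\times(1-J)$, the graphon $W$ is constant almost everywhere. Whatever that constant is, the square contributes $|J|^3/6$ to the last integral in (6). By convexity, these contributions sum to at least $1/(24M^2)$.

Finally, $F_{W^*_M}$ agrees with $F_{W^*}$ at the multiples of $1/M$. Between consecutive multiples it is a quadratic with leading coefficient $1$. Hence $D(W^*_M)=1/2-1/(4M^2)$. ∎

## 6 Quantitative compactness and sampling

In this section we prove Theorem 1.6. An *orderon* is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $\Omega=[0,1]^2$. Write $\pi_1$ for the first coordinate on $\Omega$, and put $\|Z\|_\square=\sup_{S,T\subseteq\Omega}|\int_{S\times T}Z|$. Then
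$$d_\triangle(W,U)=\inf_f\Big(\sup_v|\pi_1(f(v))-\pi_1(v)|+\|W-U^f\|_\square\Big).$$
Here $f$ ranges over the measure-preserving bijections of $\Omega$, and $U^f(v,v')=U(f(v),f(v'))$. The first summand is the *shift* of $f$.

In this section, $W_G$ denotes the orderon obtained from a possibly weighted graph $G$ on $[m]$ by representing vertex $i$ by the strip $I_i^m\times[0,1]$. The sample $\mathbf G(k,W)$ uses $k$ independent uniform points of $\Omega$, sorted by $\pi_1$, with edge probabilities given by $W$. We use two known results.

- **Approximation** [BFLY18, Theorem 3.8]. Every orderon is within $d_\triangle$-distance $\varepsilon$ of $W_F$ for some weighted graph $F$ on $m(\varepsilon)=2^{O(\varepsilon^{-2})}$ vertices, with weights in $[0,1]$.
- **First sampling lemma** [Lov12, Lemma 10.6]. Let $Z$ be symmetric and measurable with $|Z|\le1$. With probability at least $1-4e^{-\sqrt k/10}$, the weighted graph that $Z$ induces on $k$ independent uniform points has cut norm at most $\|Z\|_\square+8k^{-1/4}$.

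**Proof of Theorem 1.6:** *Upper bounds.* Rounding the weights of $F$ to multiples of $\varepsilon$ gives a $2\varepsilon$-net of size at most $(1/\varepsilon+1)^{m(\varepsilon)^2}$, as required.

For sampling, we may assume that $k$ is large. Choose $U=W_F$ with $m\le k^{1/8}$ blocks, and choose $f$ so that both its shift and $\|W-U^f\|_\square$ are at most $\varepsilon=O(1/\sqrt{\log k})$. Generate $G$ from independent points $v_1,\dots,v_k$. Put $x_i=\pi_1(v_i)$, $y_i=\pi_1(f(v_i))$ and $\eta=k^{-1/4}$.

Each of the sequences $(x_i)$ and $(y_i)$ consists of independent uniform variables. By the Dvoretzky–Kiefer–Wolfowitz inequality, both empirical distribution functions are within $\eta$ of the identity, except with probability at most $4e^{-2\sqrt k}$. Let $G'$ be $G$ reordered by the $y_i$. No vertex moves more than $(\varepsilon+2\eta)k$ places, so
$$d_\triangle(W_G,W_{G'})\le\varepsilon+2\eta.$$

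Let $H$ have the weights $U^f(v_i,v_j)$ and the order of $G'$. Apply the first sampling lemma to $W-U^f$. Apply Hoeffding's inequality to the random edges, with a union bound over the $4^k$ pairs of vertex sets. Together these give $\|W_{G'}-W_H\|_\square\le\varepsilon+O(\eta)$ with the required probability.

Outside the diagonal cells of $H$, the orderons $W_H$ and $U$ agree unless a first coordinate lies within $\eta+1/k$ of a multiple of $1/m$. Hence $\|W_H-U\|_\square=O(m\eta)=O(k^{-1/8})$. The triangle inequality gives the sampling bound.

*Lower bounds.* Let $B\in\{\pm1\}^{t\times d}$ have rows $B_1,\dots,B_t$. Cut $X=\{\pi_1\le1/2\}$ into $t$ equal strips $X_i$, and cut its complement into $d$ equal strips $Y_j$. Let $W_B$ equal $(1+B_{ij})/2$ between $X_i$ and $Y_j$, and $1/2$ elsewhere.

For an orderon $U$, define $u(v)\in\mathbb R^d$ by letting $u_j(v)$ be the average of $2U(v,\cdot)-1$ over $Y_j$. Integrating a function against a product of two $[-1,1]$-valued test functions gives at most four times its cut norm. So for every $\xi\in\{\pm1\}^d$,
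$$4\|W_B-U\|_\square\ge\frac1{4d}\sum_i\int_{X_i}|\langle B_i-u(v),\xi\rangle|\,dv .$$
Averaging over $\xi$ and using Khintchine's inequality $\mathbf E|\langle a,\xi\rangle|\ge\|a\|_2/2$, we obtain
$$\|W_B-U\|_\square\ge\frac1{32d}\sum_i\int_{X_i}\|B_i-u(v)\|_2\,dv.\tag{7}$$
If the integrand is at least $\sqrt d/4$ on a set of measure $1/8$, then the right side is at least $\varepsilon_d:=2^{-10}/\sqrt d$.

Call two vectors *near* if their Euclidean distance is less than $\sqrt d/2$. A sign vector $\xi$ near $z$ has $\xi_jz_j\le0$ for fewer than $d/4$ indices. By Hoeffding's inequality, at most an $e^{-d/8}$ fraction of the sign vectors are near any fixed $z$.

First take $d=\lceil8\ln(2k)\rceil$, and let the rows of $B$ be all the sign vectors. If $U=W_G^f$ for a $k$-vertex graph $G$, then $u$ takes at most $k$ values. At least half of the rows are near none of these values. By (7), $d_\triangle(W_B,W_G)\ge\varepsilon_d=\Omega(1/\sqrt{\log k})$.

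Next let $d$ be large and $t=\lfloor e^{d/16}\rfloor$, and fix $B'\in\{\pm1\}^{t\times d}$. Suppose that $f$ witnesses $d_\triangle(W_B,W_{B'})<\varepsilon_d$, and set $U=W_{B'}^f$. The shift of $f$ is less than $1/8$, so $f(v)\in X$ for all $v\in X$ outside a set of measure $1/8$. If $f(v)\in X_i$, then $u(v)=PB'_i$, where $P_{jj'}$ is the fraction of $Y_j$ that $f$ maps into $Y_{j'}$.

Round the entries of $P$ to multiples of $d^{-2}$, obtaining $\tilde P$. This moves each $PB_i'$ by at most $d^{-1/2}\le\sqrt d/4$. By (7), at least half of the rows of $B$ must be near one of the $t$ vectors $\tilde PB'_i$. For a uniformly random $B$, the probability that this happens for some $\tilde P$ is at most
$$(d^2+1)^{d^2}\,2^t\,(te^{-d/8})^{t/2}\le2^{-t}.$$
A ball of radius $\varepsilon_d/3$ therefore contains $W_B$ for at most a $2^{-t}$ fraction of the matrices $B$. At least $2^t=2^{2^{\Omega(\varepsilon_d^{-2})}}$ such balls are needed to cover the space. The bound for all small $\varepsilon$ follows by monotonicity. ∎
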